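# Three-dimensional solitons without a norm threshold: The minimal spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-orbit coupling (SOC) was predicted to create metastable three-dimensional (3D) solitons in a free binary condensate with cubic attraction, at all norms $0<N<N_{\max}$. We prove that no binary system has this property, and find the smallest system which does. It is the spin-1 condensate with planar Rashba SOC of strength $\lambda$, whose linear and quadratic Zeeman shifts are tuned to make the Hamiltonian a perfect square. This system supports metastable solitons, forming an orbitally stable set, at every norm $0<N\le 7.9/\lambda$. At small $N$ they are exact semi-vortices with vorticities $(0,1,2)$ and chemical potential $\mu\sim-N^{6}$. The construction extends to all spins $F\ge1$. Each of its ingredients is necessary. SOC acting in one direction creates no metastable 3D solitons, for any number of components. In a binary system with any linear SOC and any Zeeman field, they require $N>1/(8\lambda)$. In the spin-1 model, every other choice of the Zeeman shifts, apart from the mirror image, gives a positive threshold. All results are derived analytically for the full Gross-Pitaevskii equations.

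**List of acronyms**: BEC – Bose-Einstein condensate; GPE – Gross-Pitaevskii equation; GS – ground state; SOC – spin-orbit coupling; SV – semi-vortex

## I. Introduction

Cubic self-attraction drives collapse in two and three dimensions, so multidimensional solitons need a stabilizing mechanism. The review [1] describes one that works in free space, the linear SOC between components of a BEC. In 2D, it produces a GS [2]. In 3D, the energy is unbounded from below, and one can only hope for a local minimum. Such metastable solitons were found by variational and numerical methods in a binary BEC with SOC of the Weyl type, which acts in all three directions [3]. It was concluded in Refs. [1,3] that they fill an interval $0<N<N_{\max}$, with no lower threshold.

Later numerical work addressed the spin-1 BEC [4], and showed that planar SOC with Zeeman splitting stabilizes 3D binary solitons in a limited range of norms [5]. Other recent schemes add nonlocal or quadratic nonlinearities, or lattice potentials [6]. Existence and stability were proved for the 2D binary system in Ref. [7]. We know of no published proof of this kind in 3D.

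This paper determines how many components, and how many directions of the SOC, are needed for metastable 3D solitons of arbitrarily small norm. The answer is three components and two directions, and both minima are attained in one model. Section II constructs the solitons. Section III shows that no smaller system will do, which also corrects the above conclusion of Refs. [1,3].

The construction relies on flattening the bottom of the linear spectrum. That higher-order dispersion can stabilize solitons is well known [8]. The quartic band bottom of the binary Rashba system appears in Refs. [5,9]. Similar tunings of level energies produce multicritical points in the Raman-coupled spin-1 gas and in Dicke models [10], and chains of coupled components give high-order bands in multilayer graphene [11]. Sources of the mathematical tools are cited where they are used.

## II. Threshold-free solitons supported by planar SOC

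### A. The basic model and the results

The scaled GPE for an $n$-component wave function is

$$i\partial_t\psi=H(-i\nabla)\psi-g(\psi),\qquad H(\mathbf k)=\tfrac12k^2+\mathbf A\cdot\mathbf k+Z,\qquad g=\tfrac12\,\partial W/\partial\psi^*. \tag{1}$$

Here $A_{x,y,z}$ and $Z$ are constant Hermitian matrices. The contact interaction $W$ is any real polynomial that is quadratic in $\psi$ and quadratic in $\psi^*$. It is normalized so that $W(\psi)\le|\psi|^4$, the simplest case being $g=|\psi|^2\psi$.

A shift of $\mathbf k$ makes the matrices $A_i$ traceless. The dimension of their real span is then the *number of directions* of the SOC, and $\lambda_0=\max_{|\mathbf k|=1}\|\mathbf A\cdot\mathbf k\|$ is its *strength*. Let $\varepsilon(\mathbf k)$ be the lowest eigenvalue of $H(\mathbf k)$. Energies are always counted from the band bottom, so that $\min\varepsilon=0$.

Equation (1) conserves the norm $N=\int|\psi|^2d^3r$ and the energy

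$$E=K-\tfrac12P,\qquad K=\int\psi^\dagger H\psi\,d^3r,\qquad P=\int W(\psi)\,d^3r. \tag{2}$$

The sum $K+N$ is equivalent to the squared norm of the Sobolev space $H^1$. Solitons with chemical potential $\mu=-\nu$ satisfy

$$(H+\nu)\psi=g(\psi),\qquad K+\nu N=P. \tag{3}$$

Following Refs. [1,3], we call a soliton *metastable* if it is a local minimum of $E$ at fixed $N>0$. The minimum is understood in the whole of $H^1$. The *threshold* $N_{\min}$ is the infimum of the norms of such solitons. A set of solitons is *stable* if every solution starting close enough to it in $H^1$ exists for all times and stays within a prescribed distance of the set. No symmetry is imposed on the perturbations.

The model to be studied has (pseudo)spin $F$, spin matrices $F_{x,y,z}$, and $n=2F+1$ components:

$$H=\tfrac12k^2+\lambda(k_xF_x+k_yF_y)+\tfrac12\lambda^2\left[F(F+1)-F_z-F_z^2\right],\qquad\lambda>0. \tag{4}$$

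The second term is the Rashba SOC, up to a spin rotation about $z$. The third consists of the usual linear and quadratic Zeeman shifts. Components are labeled by $j=F-F_z=0,\dots,n-1$, and $\chi$ is the unit spinor with $j=0$. For this model we assume that $W$ is invariant under spin rotations about $z$, and that $w\equiv W(\chi)>0$.

**Result 1.** *Let $F\ge1$ in model (4), and let $N_*>0$ be given by Eq. (13). For every $0<N<N_*$ there is a nonempty stable set $\mathcal M_N$ of metastable solitons with norm $N$, $E<0$ and $\mu<0$. For $F=1$, one has $N_*>7.9/\lambda$.*

**Result 2.** *For small enough $N$, every soliton in $\mathcal M_N$ is an SV. In cylindrical coordinates about its center,*

$$\psi_j=e^{ij\theta}f_j(\rho,|z|),\qquad f_j\not\equiv0,\qquad j=0,\dots,2F. \tag{5}$$

*As $N\to0$, $\mu=-[\nu_0+o(1)]N^{2n/(n-2)}$ with a constant $\nu_0>0$.*

**Result 3.** *(a) If the SOC in Eq. (1) has at most one direction, there are no metastable solitons, for any $n$.*

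*(b) If $n=2$, every metastable soliton has $N>1/(8\lambda_0)$, for any $\mathbf A$ and $Z$.*

*(c) Let $F=1$, and replace the last term in Eq. (4) by any diagonal matrix. Then $N_{\min}>0$, unless this matrix is, up to a constant, the one in Eq. (4) or its image under $F_z\to-F_z$.*

Below, $\|\cdot\|_p$ is the $L^p$ norm, a hat denotes the unitary Fourier transform, and $c,C$ are positive constants that may change from line to line.

### B. The energy barrier and stability

This subsection applies to any system (1). For each $\kappa>0$,

$$P\le\|\psi\|_4^4\le B(\kappa)(K+\kappa N)^2,\qquad B(\kappa)=\frac{64}{81\sqrt3}\int\frac{d^3k}{(2\pi)^3(\varepsilon+\kappa)^2}. \tag{6}$$

To see this, define a scalar function $u$ by $\hat u=|\hat\psi|$. The Fourier transform of $|u|^2$ dominates that of $|\psi|^2$ in modulus, so $\|\psi\|_4\le\|u\|_4$. The sharp Hausdorff-Young inequality [12] reads $\|u\|_4^4\le\frac{64}{81\sqrt3}(2\pi)^{-3}\|\hat u\|_{4/3}^4$. Finally, Hölder's inequality gives $\|\hat u\|_{4/3}\le\|(\varepsilon+\kappa)^{-1/2}\|_4\|(\varepsilon+\kappa)^{1/2}\hat u\|_2$.

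Put $\mathcal N(\kappa)=1/[2\kappa B(\kappa)]$, and fix $N<\mathcal N(\kappa)$. We call the set of states with norm $N$ and $K<\kappa N$ the *well*. By Eq. (6), it is surrounded by a barrier:

$$E(\phi)\ge\kappa N\left[1-N/\mathcal N(\kappa)\right]>0\quad\text{if}\quad\|\phi\|_2^2\le N,\quad K(\phi)=\kappa N. \tag{7}$$

**Lemma.** *Suppose that the infimum $E_N$ of $E$ over the well is negative. Then every minimizing sequence has a subsequence converging in $H^1$ after translations. The minimizers are metastable solitons with $\mu<0$, and their set is stable.*

The proof adapts the concentration-compactness method [13], in four steps.

*Fragments have too much energy.* Let $\|\phi\|_2^2=aN$ with $0<a<1$, and $K(\phi)\le\kappa N$. We claim that

$$E(\phi)>aE_N. \tag{8}$$

This is clear if $P(\phi)\le0$. Otherwise, set $s=\max\{a,K(\phi)/(\kappa N)\}\le1$ and write

$$E(\phi)=sE(\phi/\sqrt s)+\tfrac12(s^{-1}-1)P(\phi).$$

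If $s=K(\phi)/(\kappa N)$, Eq. (7) applies to $\phi/\sqrt s$, and $E(\phi)>0$. If not, then $s=a$ and $\phi/\sqrt s$ lies in the well. Both cases give Eq. (8).

*A minimizing sequence does not spread out.* Along such a sequence $\psi^{(l)}$, one has $\|\psi^{(l)}\|_4^4\ge2|E_N|-o(1)$. Apply Eq. (6), with the integral restricted to $k>R$, to the part of $\psi^{(l)}$ with wavenumbers $k>R$. For large $R$, this part is uniformly small in $L^4$. The remaining part $\phi^{(l)}$ thus obeys $c\le\|\phi^{(l)}\|_4^2\le\sqrt N\|\phi^{(l)}\|_\infty$. After translations, $|\phi^{(l)}(0)|\ge c$. This value is a bounded linear functional of $\psi^{(l)}$, so a subsequence converges weakly in $H^1$, and almost everywhere, to some $\psi\ne0$.

*It does not split.* Let $r^{(l)}=\psi^{(l)}-\psi$. The norm, $K$ and $P$ are additive over $\psi$ and $r^{(l)}$, up to $o(1)$. For $P$, this holds because $r^{(l)}$ is bounded in $L^4$ and tends to zero almost everywhere, so the integrals of mixed monomials vanish in the limit. Further, $K(\psi)>0$, as $\varepsilon$ vanishes only at zeros of the nonzero polynomial $\det H$. Hence $K(r^{(l)})\le\kappa N$ for large $l$. If $\|\psi\|_2^2=aN$ with $a<1$, Eq. (8) gives the contradiction

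$$E_N=E(\psi)+\lim E(r^{(l)})>aE_N+(1-a)E_N.$$

Therefore $r^{(l)}\to0$ in $L^2$, and by interpolation in $L^4$. It follows that $E(\psi)\le E_N<0$, so $\psi$ lies in the well by Eq. (7). Thus $E(\psi)=E_N$ and $K(r^{(l)})\to0$. The well is open, so $\psi$ is metastable. Equation (3) gives $\nu N=K-2E>0$.

*The minimizers are stable.* We first need the local solvability of Eq. (1). For $0<t\le1$, substitute $\mathbf k=\boldsymbol\xi/\sqrt t$ in the kernel of $e^{-itH}$. Up to a factor of constant modulus, the kernel is

$$t^{-3/2}\int e^{-i|\boldsymbol\xi-\mathbf r/\sqrt t|^2/2}\exp\left(-i\sqrt t\,\mathbf A\cdot\boldsymbol\xi-itZ\right)d^3\xi .$$

The matrix factor is unitary, and Duhamel's formula bounds each of its $\boldsymbol\xi$-derivatives uniformly. Repeated integration by parts outside the unit ball around $\mathbf r/\sqrt t$ bounds the kernel by $Ct^{-3/2}$. The local Strichartz estimates and the standard theory of the cubic equation therefore apply [14]. Solutions in $H^1$ are unique, conserve $N$ and $E$, and continue as long as $K$ stays bounded.

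Now take a sequence of solutions whose initial data approach the set of minimizers. Multiply each by a constant, tending to 1, to make its norm $N$. While these functions remain in the well, their energy is $E_N+o(1)<0$, uniformly in time. By Eq. (7) they never leave it, so the solutions are global. Evaluated at arbitrary times, they form a minimizing sequence, and hence approach the set of minimizers. This proves the lemma.

### C. Existence of the solitons

#### 1. The linear spectrum

With $F_+=F_x+iF_y$, Hamiltonian (4) is

$$H=\tfrac12k_z^2+\tfrac12M^\dagger M,\qquad M=k_x+ik_y+\lambda F_+ . \tag{9}$$

In components, $(M\psi)_j=D\psi_j+a_{j+1}\psi_{j+1}$, where $D=-i(\partial_x+i\partial_y)$ and $a_j=\lambda\sqrt{j(n-j)}$.

Write $\varepsilon=k_z^2/2+e(\tau)$, with $\tau=k_\perp^2/2$ and $k_\perp^2=k_x^2+k_y^2$. Since $M$ is triangular, $\det(M^\dagger M/2)=\tau^n$. The $n-1$ upper eigenvalues of $M^\dagger M/2$ are at most $C(1+\tau)$, and tend to $a_j^2/2$ as $\tau\to0$. Consequently,

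$$c\min(k_\perp^{2n},k_\perp^2)\le e\le\tau,\qquad \lim_{k_\perp\to0}\frac{e}{k_\perp^{2n}}=\beta\equiv\frac1{2\lambda^{2n-2}[(n-1)!]^2}. \tag{10}$$

Wavenumbers with energy below a small value $\omega$ thus occupy a volume of order $\omega^\gamma$, where

$$\gamma=\tfrac12+\tfrac1n . \tag{11}$$

Without SOC this exponent is $3/2$, and for $n=2$ it is 1. From now on $n\ge3$, so that $\gamma<1$.

Integration over $k_z$ in Eq. (6) gives

$$\mathcal N(\kappa)=\frac{81\sqrt6\,\pi}{32\,\kappa J(\kappa)},\qquad J(\kappa)=\int_0^\infty\frac{d\tau}{[e(\tau)+\kappa]^{3/2}}. \tag{12}$$

By Eq. (10), $\mathcal N$ is comparable to $\kappa^{1-\gamma}$ at small $\kappa$, and tends to zero as $\kappa\to\infty$. We can therefore define

$$N_*=\max_{\kappa>0}\mathcal N(\kappa)\equiv\mathcal N(\kappa_*). \tag{13}$$

The set $\mathcal M_N$ consists of the minimizers in the well with $\kappa=\kappa_*$.

#### 2. Broad states have negative energy

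Introduce a scale $0<\omega\le1$ by

$$\psi=\sqrt N\,\omega^{\gamma/2}\,\Phi\left(\omega^{1/(2n)}x,\ \omega^{1/(2n)}y,\ \omega^{1/2}z\right),\qquad\|\Phi\|_2=1 .$$

Then

$$E=N\omega\left[K_\omega(\Phi)-\tfrac12N\omega^{\gamma-1}P(\Phi)\right], \tag{14}$$

where $K_\omega$ is the quadratic form of $H_\omega(\mathbf k)=\omega^{-1}H(\omega^{1/(2n)}\mathbf k_\perp,\omega^{1/2}k_z)$. Let $K_0$ be the form of the scalar symbol $\varepsilon_0=k_z^2/2+\beta k_\perp^{2n}$.

As $\omega\to0$, the lowest eigenvalue of $H_\omega$ tends to $\varepsilon_0$, its projector tends to $\chi\chi^\dagger$, and the other eigenvalues tend to infinity. All three limits are locally uniform in $\mathbf k$. Equation (10) also gives $1+H_\omega\ge c(1+k^2)$. Hence

$$T_\omega\equiv(1+H_\omega)^{-1/2}\ \to\ T_0\equiv(1+\varepsilon_0)^{-1/2}\chi\chi^\dagger\quad\text{in }L^4(d^3k)\cap L^\infty(d^3k). \tag{15}$$

By the Hölder and Hausdorff-Young inequalities, these multipliers converge in norm as operators from $L^2$ to $L^2\cap L^4$.

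Take any scalar $u$ with $\|u\|_2=1$ and $K_0(u)<\infty$. The function $\Phi=T_\omega(1+\varepsilon_0)^{1/2}u\chi$ tends to $u\chi$ in $L^2\cap L^4$, and obeys $K_\omega(\Phi)+\|\Phi\|_2^2=K_0(u)+1$. After normalization, it satisfies

$$K_\omega(\Phi)\to K_0(u),\qquad P(\Phi)\to w\|u\|_4^4>0. \tag{16}$$

Because $\gamma<1$, the negative term in Eq. (14) dominates as $\omega\to0$, *for every* $N>0$. The state lies in the well, since $K/N=O(\omega)$. The lemma now proves Result 1, apart from the numerical bound.

#### 3. The explicit interval for spin 1

Rescaling of lengths shows that $N_*\propto1/\lambda$, so we set $\lambda=1$. For $F=1$, the quantity $y=\tau-e\ge0$ solves the characteristic equation $y[(1+y)^2-\tau]=\tau(1+y)$. Equivalently,

$$e=\frac{y^3}{1+2y},\qquad\tau=e+y .$$

The function $y^3/(1+2y)$ is increasing, and at $y=\zeta+2\zeta^2/3$ it is at least $\zeta^3$. Hence $\tau\le e^{1/3}+\frac23e^{2/3}+e$. Integration by parts gives $J=\frac32\int_0^\infty\tau(e)(e+\kappa)^{-5/2}de$, so

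$$\kappa J\le\frac{\Gamma(\frac43)\Gamma(\frac76)}{\Gamma(\frac32)}\kappa^{-1/6}+\frac{2\Gamma(\frac53)\Gamma(\frac56)}{3\Gamma(\frac32)}\kappa^{1/6}+2\kappa^{1/2}<0.935\,\kappa^{-1/6}+0.767\,\kappa^{1/6}+2\kappa^{1/2}.$$

At $\kappa^{1/6}=0.6$, the right-hand side is below $2.451$. Since $81\sqrt6\,\pi/32>19.47$, we obtain $N_*>7.9$. This completes Result 1.

### D. Semi-vortices at small norm

#### 1. The limit problem

Choose $\omega=N^{1/(1-\gamma)}=N^{2n/(n-2)}$. The bracket in Eq. (14) becomes $E_\omega=K_\omega-P/2$. We compare it with

$$E_0(u)=K_0(u)-\tfrac12w\|u\|_4^4,\qquad m_0=\inf_{\|u\|_2=1}E_0(u). \tag{17}$$

For the symbol $\varepsilon_0$, Eq. (6) holds with $B=C\kappa^{\gamma-2}$. The choice $\kappa=K_0$ gives $E_0\ge K_0-CK_0^\gamma$, so all negative-energy states lie in one well with large $\kappa$. Scaling shows that $m_0<0$. The first three steps of the lemma apply unchanged, with $K_0+N$ as the squared norm. Minimizing sequences for (17) are thus compact up to translations.

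Any minimizer $Q$ solves

$$(\varepsilon_0+\nu_0)Q=w|Q|^2Q,\qquad\nu_0=\frac{2-\gamma}{1-\gamma}|m_0| . \tag{18}$$

The value of $\nu_0$ follows from the scaling identity $K_0(Q)=\gamma w\|Q\|_4^4/2$.

Let $\psi\in\mathcal M_N$ and $\kappa=K/N<\kappa_*$. Since $E<0$, Eq. (6) gives $\mathcal N(\kappa)<N$. Hence $\kappa\le C\omega$, that is, $K_\omega(\Phi)\le C$.

Define a scalar $u$ by $u\chi=T_0T_\omega^{-1}\Phi$. By Eq. (15), $\Phi-u\chi\to0$ in $L^2\cap L^4$ as $N\to0$. Also, $K_0(u)+\|u\|_2^2\le K_\omega(\Phi)+1$. Using the trial states (16), we get

$$E_0(u)\le E_\omega(\Phi)+o(1)\le m_0+o(1).$$

Thus any sequence of solitons with $N\to0$ has a subsequence along which, after translations,

$$\Phi\to Q\chi\ \text{ in }L^2\cap L^4,\qquad E_\omega(\Phi)\to m_0,\qquad\nu/\omega=\tfrac12P(\Phi)-E_\omega(\Phi)\to\nu_0 . \tag{19}$$

This proves the asymptotic formula for $\mu$.

With $\ell=\omega^{1/(2n)}$, Eq. (9) and the bound on $K_\omega$ give $\|\ell D\Phi_j+a_{j+1}\Phi_{j+1}\|_2\le C\ell^n$. By induction, for $j\le n-1$,

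$$\ell^{-j}\Phi_j\to\frac{(-D)^jQ}{a_1\cdots a_j}\ne0$$

in the sense of distributions. Hence no component vanishes at small $N$.

#### 2. Symmetry of the limit profile

We use rearrangement in Fourier space, following Ref. [15]. By Eq. (18), $\hat Q$ is continuous, because $|Q|^2Q\in L^1$. It is also integrable, because $(\varepsilon_0+\nu_0)^{-1}\in L^1$ for $\gamma<1$. In particular, $Q$ is bounded.

Put $q=|\hat Q|$. Since $\|u\|_4^4=(2\pi)^{-3}\|\hat u*\hat u\|_2^2$, the function with Fourier transform $q$ is a minimizer too, and $|\hat Q*\hat Q|=q*q$. Equation (18) for this function shows that the open set $\Sigma=\{q>0\}$ contains $\Sigma+\Sigma-\Sigma$. As $\Sigma-\Sigma$ contains a ball around zero, $\Sigma=\mathbb R^3$.

Equality of the two convolutions now forces the continuous phase $\vartheta$ of $\hat Q$ to obey $\vartheta(\mathbf k)+\vartheta(\mathbf k')=\vartheta(\mathbf k+\mathbf k')+\vartheta(0)$. It is therefore affine. A translation and a constant phase factor make $\hat Q=q>0$.

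Next, replace $q$ by its symmetric decreasing rearrangement in $\mathbf k_\perp$, or in $k_z$. By Riesz's inequality [16], $\|q*q\|_2$ does not decrease. As $\varepsilon_0$ is strictly increasing in $k_\perp$ and $|k_z|$, $K_0$ strictly decreases unless $q$ is unchanged. Hence $q$ depends only on $k_\perp$ and $|k_z|$, and is nonincreasing in both. The same holds for $v=w(2\pi)^{-3}q*q$. Thus $Q$ is real, axisymmetric, and even in $z$.

#### 3. Zero modes

Suppose that $h\in L^2$ satisfies

$$(\varepsilon_0+\nu_0)h=wQ^2(2h+h^*),\qquad\int\nabla Q\ \mathrm{Re}\,h\ d^3r=0. \tag{20}$$

We show that $h$ is axisymmetric and even in $z$. The argument is of the Perron-Frobenius type, cf. Ref. [17].

Take a plane containing the $z$ axis, or the plane $z=0$. Let $\mathbf n$ be its normal, and $\bar{\mathbf k}$ the mirror image of $\mathbf k$. Let $f$ be the Fourier transform of the odd part of $\mathrm{Re}\,h$ or $\mathrm{Im}\,h$ with respect to this plane. In the half-space $\mathbf n\cdot\mathbf k>0$,

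$$(\varepsilon_0+\nu_0)f(\mathbf k)=b\int_{\mathbf n\cdot\mathbf k'>0}\mathcal K(\mathbf k,\mathbf k')f(\mathbf k')\,d^3k',\qquad\mathcal K=v(\mathbf k-\mathbf k')-v(\mathbf k-\bar{\mathbf k}'),$$

with $b=3$ for the real part and $b=1$ for the imaginary part.

Monotonicity of $v$ gives $\mathcal K\ge0$. Since $v$ is proportional to the Fourier transform of the nonnegative function $Q^2\in L^1$, it is continuous and has a strict maximum at zero. So $\mathcal K>0$ near the diagonal $\mathbf k=\mathbf k'$.

Differentiation of Eq. (18) shows that $\varphi=(\mathbf n\cdot\mathbf k)q>0$ solves the same equation with $b=3$. Expanding the square below then verifies the identity

$$\left(1-\frac3b\right)\int(\varepsilon_0+\nu_0)|f|^2=\frac32\iint\mathcal K\,\varphi(\mathbf k)\varphi(\mathbf k')\left|\frac{f(\mathbf k)}{\varphi(\mathbf k)}-\frac{f(\mathbf k')}{\varphi(\mathbf k')}\right|^2,$$

with all integrals over the half-space. For $b=1$ it implies $f=0$. For $b=3$ it implies that $f/\varphi$ is locally constant, hence constant. The odd part of $\mathrm{Re}\,h$ is then a multiple of $\mathbf n\cdot\nabla Q$, and it vanishes by the second condition in Eq. (20). So $h$ is even with respect to all these planes, as claimed.

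#### 4. Exact symmetry at finite norm

Equation (3) is invariant under $z\to-z$ and under the rotations $\psi_j(\theta)\to e^{-ij\alpha}\psi_j(\theta+\alpha)$. A state has the form (5) precisely when all these operations fix it.

Assume that there are solitons with $N\to0$ which do not have this form about any center, and pass to the limit (19). Center each one by the translation that minimizes $\|\Phi_0-Q\|_2$. These translations tend to zero, and they give $\int\nabla Q\,\mathrm{Re}\,\Phi_0\,d^3r=0$. For each soliton, choose one of the above operations, $R$, such that $d=\Phi-R\Phi\ne0$. Subtraction of the equations for $\Phi$ and $R\Phi$ yields

$$d=G_\omega V_\omega d,\qquad G_\omega=(H_\omega+\nu/\omega)^{-1},\qquad V_\omega=\int_0^1g'(R\Phi+sd)\,ds, \tag{21}$$

where $g'$ is the real-linear derivative of $g$.

By Eq. (19), $V_\omega\to V_0=g'(Q\chi)$ in $L^2(d^3r)$. As in Eq. (15), $G_\omega\to G_0=\chi\chi^\dagger/(\varepsilon_0+\nu_0)$ in $L^2(d^3k)\cap L^4(d^3k)$. Hence $V_\omega$ converges in norm as a map $L^4\to L^{4/3}$, and $G_\omega$ as a map $L^{4/3}\to L^2\cap L^4$. The product $G_0V_0$ is compact, as one sees by approximating both factors with continuous functions of compact support.

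Therefore a subsequence of $d/\|d\|_4$ converges in $L^2\cap L^4$ to $h\chi$, where $\|h\|_4=1$ and $h$ obeys Eq. (20). So $h$ is axisymmetric and even in $z$. But by construction, the component $d_0$ either has zero azimuthal average or is odd in $z$. The limit $h$ inherits one of these properties, so $h=0$. This contradiction proves Result 2.

### E. Effects of detuning

The solitons do not require exact tuning. Add to Eq. (4) any Hermitian matrix of norm $\delta$. After the band bottom is reset to zero, $H$ has changed by at most $2\delta$. The new value of $B(\kappa_*)$ is then at most the old value of $B(\kappa_*-2\delta)$. For a state in $\mathcal M_N$, both $K$ and $E$ change by at most $2\delta N$.

The lemma thus still applies at each $N<N_*$ if $\delta$ is small enough. At small norm, $E_N\simeq m_0N\omega$, and the condition $\delta\le c\,\omega$ suffices. Hence $N_{\min}\le C\delta^{(n-2)/(2n)}$, and the threshold vanishes continuously at the tuned point.

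## III. Systems with less spin-orbit coupling

### A. Coupling in one direction

In this case, a rotation of the axes gives $H=-\frac12\nabla_\perp^2+H_\parallel$, with $H_\parallel=k_z^2/2+Ak_z+Z$. This includes the usual Raman-induced SOC.

Let $\psi$ be metastable, and put $\psi_s=s\psi(sx,sy,z)$. These states have the same norm, and

$$E(\psi_s)=\tfrac12s^2\left(\|\nabla_\perp\psi\|_2^2-P\right)+\text{const}.$$

Stationarity at $s=1$ makes the bracket vanish. All $\psi_s$ with $s$ near 1 are then local minima too, and solve Eq. (3) with some $\nu_s$. In terms of $\psi$, this means

$$s^2\left[-\tfrac12\nabla_\perp^2\psi-g(\psi)\right]+(H_\parallel+\nu_s)\psi=0 .$$

Subtracting $s^2$ times the equation for $s=1$, we find

$$\left[(1-s^2)H_\parallel(k_z)+\nu_s-s^2\nu_1\right]\hat\psi=0 .$$

For $s\ne1$, the determinant of this matrix is a nonzero polynomial in $k_z$. Hence $\psi=0$, which proves Result 3(a).

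### B. A consequence of metastability

In any system (1), a metastable soliton satisfies

$$\nu\ge0,\qquad0<K\le P\le\tfrac43\lambda_0^2N. \tag{22}$$

Indeed, the second variation of $E+\nu N$ is nonnegative on perturbations orthogonal to $\psi$. Take a normalized wave packet $\phi$, shift it to infinity, and remove its vanishing projection onto $\psi$. The nonlinear terms drop out, leaving $K(\phi)+\nu\ge0$. As $K(\phi)$ can be arbitrarily small, $\nu\ge0$. Then $K\le P$ by Eq. (3).

Next, let $T=\frac12\|\nabla\psi\|_2^2$, and let $S$ be the SOC energy, so that $|S|\le\lambda_0\sqrt{2NT}$. The state $s^{3/2}\psi(s\mathbf r)$ has energy $s^2T+sS-s^3P/2+\text{const}$. A minimum at $s=1$ requires $2T+S=3P/2$ and $2T\ge3P$. These give $-S\ge T$, hence $T\le2\lambda_0^2N$ and $P\le4\lambda_0^2N/3$.

### C. Binary systems

#### 1. Comparison with the Weyl spectrum

The general two-component Hamiltonian is $k^2/2+(L\mathbf k+\mathbf b)\cdot\boldsymbol\sigma+\text{const}$. Here $\boldsymbol\sigma$ are the Pauli matrices, and $L$ is a real $3\times3$ matrix of norm $\lambda_0$. We claim that, for some $\mathbf k_1$,

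$$\varepsilon(\mathbf k)\ge\tfrac14\left(|\mathbf k-\mathbf k_1|-\lambda_0\right)^2. \tag{23}$$

The SOC and Zeeman terms enter $\varepsilon$ only through $|L\mathbf k+\mathbf b|$. By polar decomposition, we may take $L$ symmetric, with $0\le L\le\lambda_0$. Up to a constant, $\varepsilon$ is the minimum over unit vectors $\mathbf m$ of

$$U(\mathbf k,\mathbf m)=\tfrac12k^2+\mathbf m\cdot(L\mathbf k+\mathbf b).$$

At a global minimum $(\mathbf k_0,\mathbf m_0)$ of $U$, one has $\mathbf k_0=-L\mathbf m_0$ and $L\mathbf k_0+\mathbf b=-\zeta\mathbf m_0$, with a Lagrange multiplier $\zeta$. Put $\mathbf p=\mathbf k-\mathbf k_0$ and $\mathbf d=\mathbf m-\mathbf m_0$. Since $d^2=-2\mathbf d\cdot\mathbf m_0$,

$$U-U_{\min}=\tfrac12p^2+\mathbf d\cdot L\mathbf p+\tfrac12\zeta d^2 .$$

The choice $\mathbf p=-L\mathbf d$ shows that $\zeta d^2\ge|L\mathbf d|^2$. The directions of $\pm\mathbf d$ are dense in the sphere, so $\zeta\ge\lambda_0^2$. Therefore

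$$U-U_{\min}\ge\tfrac14|\mathbf p+\lambda_0\mathbf d|^2+\left[\tfrac14p^2+\tfrac14\lambda_0^2d^2+\mathbf d\cdot\left(L-\tfrac12\lambda_0\right)\mathbf p\right].$$

The bracket is nonnegative, because $\|L-\lambda_0/2\|\le\lambda_0/2$. Minimization over $\mathbf m$ gives Eq. (23), with $\mathbf k_1=\mathbf k_0+\lambda_0\mathbf m_0$.

#### 2. The threshold

We use the sharp Fourier extension inequality on the unit sphere [18],

$$\left\|\int_{S^2}e^{i\mathbf n\cdot\mathbf r}f(\mathbf n)\,d^2n\right\|_4\le2\pi\|f\|_{L^2(S^2)}. \tag{24}$$

Estimates of this type were applied to the scalar fourth-order equation in Ref. [19].

As in Eq. (6), replace $\hat\psi$ by $|\hat\psi|$, and move the origin of $\mathbf k$ to $\mathbf k_1$. Let $\varrho(k)^2$ be the integral of $|\hat\psi|^2$ over the sphere of radius $k$. Then $\int\varrho^2dk=N$, and Eq. (23) gives $\int(k-\lambda_0)^2\varrho^2dk\le4K$. Applying Eq. (24) to each sphere, with Minkowski's inequality, we get

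$$\|\psi\|_4\le(2\pi)^{-1/2}\int_0^\infty k^{1/4}\varrho(k)\,dk .$$

With $a^2=4K/N$, the Cauchy-Schwarz inequality yields

$$\|\psi\|_4^2\le\frac{8K}{2\pi}\int_0^\infty\frac{\sqrt k\,dk}{(k-\lambda_0)^2+a^2}=\frac{4K}a\,\mathrm{Re}\sqrt{\lambda_0+ia}.$$

After squaring,

$$P\le2NK\left(\lambda_0+\sqrt{\lambda_0^2+4K/N}\right). \tag{25}$$

Together with Eq. (22), this gives $2\lambda_0N(1+\sqrt{19/3})\ge1$. Hence $N>1/(8\lambda_0)$, which is Result 3(b). Parts (a) and (b) also cover local minima of the energy in a moving frame, since the change of frame only shifts $\mathbf k$ and modifies $Z$.

Equation (25) also restricts solitons that are not energy minima. Any binary soliton with $\mu\le0$ has $K\le P$, so $K/N\ge(1-4\lambda_0N)/(16N^2)$. At small norm it must be strongly compressed, as on the unstable branch of Ref. [3].

For the model of Refs. [1,3], with relative cross-attraction $\eta$, our normalization of $W$ turns Result 3(b) into

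$$N>\frac1{8\lambda\max\{1,(1+\eta)/2\}}.$$

The absence of a threshold was inferred there from trial functions with a few parameters. At small $N$, a minimum within such a family does not correspond to a minimum of the full energy. The solitons computed there at $\lambda N=8$ are consistent with the bound.

#### 3. A stability window above the threshold

The lemma also proves the existence of a stability window for the planar binary system, found numerically in Ref. [5]. Take $H=k^2/2+k_x\sigma_x+k_y\sigma_y-\Omega\sigma_z+\text{const}$, with $\Omega=\sqrt{1-k_0^2}$ and the interaction of Ref. [1] at $\eta\le1$. Then $e=\frac12(\sqrt{\Omega^2+k_\perp^2}-1)^2$. At fixed $\kappa$ and $k_0\to0$, Eq. (12) gives $\kappa J\to\sqrt2+2\sqrt\kappa$. The barrier thus exists for any $N<81\sqrt3\,\pi/32$, if $\kappa$ and then $k_0$ are chosen small.

As a trial state, multiply the Fourier transform of $e^{-k_0^2\rho^2/2}\,\mathrm{sech}(bk_0^2z)$ by the lower-band eigenvector, and normalize. The eigenvector tends to $(1,0)$ as $k_0\to0$, so $K/N\to0$ and

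$$\frac EN=k_0^4\left[\frac18+\frac{b^2}6-\frac{Nb}{12\pi}+o(1)\right].$$

At $b=N/(4\pi)$ this is negative if $N>2\sqrt3\,\pi$. Restoring $\lambda$, we conclude that stable solitons exist at each norm with $10.9\le\lambda N\le13.7$, when $\Omega<\lambda^2$ is close enough to $\lambda^2$.

### D. Spin 1 with other Zeeman shifts

Let the Zeeman matrix be $\mathrm{diag}(z_+,z_0,z_-)$. The convention $\min\varepsilon=0$ makes its entries nonnegative. At $k_z=0$, the determinant of $H$ is

$$\Delta(\tau)=(\tau+z_+)(\tau+z_0)(\tau+z_-)-\lambda^2\tau(2\tau+z_++z_-).$$

It is nonnegative for $\tau\ge0$. On bounded intervals $e\ge c\Delta$, and at large $\tau$ one has $e\ge\tau/2$.

Suppose first that $\Delta$ has no triple root in $[0,\infty)$. Then the set $\{\tau:e\le\omega\}$ has length at most $C(\sqrt\omega+\omega)$. Equation (12) gives $\mathcal N(\kappa)\ge c/(1+\sqrt\kappa)$. For a metastable soliton, take $\kappa=K/N$ in Eq. (6) and use $K\le P$. This yields $N\ge\mathcal N(K/N)/2$. Since $K/N\le4\lambda^2/3$ by Eq. (22), the threshold is positive.

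A triple root at $\tau>0$ would change the sign of $\Delta$, so only the case $\Delta=\tau^3$ remains. It requires

$$z_+z_0z_-=0,\qquad z_++z_0+z_-=2\lambda^2,\qquad z_+z_-=(\lambda^2-z_0)(z_++z_-).$$

There is no real solution with $z_0=0$. The solutions are $(0,\lambda^2,\lambda^2)$, which is model (4), its mirror image, and $(0,2\lambda^2,0)$.

In the last case, a combination of the states $F_z=\pm1$ decouples and has eigenvalue $\tau$. The product of the other two eigenvalues is $\tau^2$, so $e\ge c\tau^2$ near zero. The preceding estimate applies again, and the threshold is positive. This proves Result 3(c).

## IV. Conclusion

Linear SOC can support metastable 3D solitons of arbitrarily small norm in free space, with purely cubic local attraction. This requires at least two directions of the coupling and at least three components. The spin-1 Rashba condensate meets both minima, at a single choice of the Zeeman shifts and its mirror image. Its band is then sextic in the transverse wavenumber, so attraction dominates dispersion in all sufficiently broad states, while an energy barrier separates them from collapse. Every binary system, including the one in which 3D SOC solitons were first predicted, has a positive threshold.

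Several questions remain open. Stability was proved for the set $\mathcal M_N$, and we have not shown that it consists of one soliton up to symmetries. The SV structure was established only at small norm. The value $N_*$ is a lower bound on the end of the stability interval, and the constant in Result 3(b) is not sharp. The negative results concern local energy minima, and do not exclude stability of a different origin. Finally, for spin 1 the binding becomes very weak at small norm, as $|\mu|\propto N^6$. The exponent $2n/(n-2)$ falls to $10/3$ for spin 2, which makes higher spins worth examining for experiments.
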